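\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\rd}{\mathrm d}
\newcommand{\sH}{\mathscr H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\He}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{var}}

\begin{document}
\title{Minimax estimation of the service time distribution in\\ infinite-server queues with nonstationary Poisson input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the minimax rate for estimating the service time distribution of an $M_t/G/\infty$ queue at a point from queue-length data. The upper and lower bounds agree up to constants, jointly in the number of observed paths, the scale of the arrival rate and the observation horizon. They improve the rate of Goldenshluger and Koops by a power in every regime. In particular, no smoothness is needed for consistency, even from a single path in heavy traffic. The optimal estimator combines deconvolution at low frequencies with the arrival--departure covariance at high frequencies. The lower bound rests on a two-sided estimate of the Hellinger distance between the laws of two queues.
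\end{abstract}

\section{Introduction}
A record of the number of customers in a system shows when someone enters and when someone leaves, but not who. This paper asks how accurately the service time distribution can be recovered from such a record.

\paragraph{Infinite-server queue}
In the $M_t/G/\infty$ model \cite{EMW}, customers arrive according to a Poisson process and stay for independent positive times with distribution $G$. We write the arrival rate as $\lambda(t)=\lambda_0\ell(t)$, with a scale $\lambda_0\ge1$ and a shape $\ell$, both known. The system is empty at time zero. The data are $n$ independent paths of the queue length on $[0,T]$, and the target is $G(x_0)$.

\paragraph{The estimation problem}
Goldenshluger and Koops \cite[Theorem~2]{GK} treat this as a deconvolution problem for the mean queue length. They assume that $G$ is $\beta$-H\"older near $x_0$ and has a bounded second moment, that the Laplace transform of $\ell$ decays no faster than $|z|^{-\gamma}$, and that $T/\ln(n\lambda_0)\to\infty$. Their estimator has root mean squared error of order at most
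\begin{equation}\label{eq:old}
(n\lambda_0)^{-\beta/(2\beta+2\gamma+1)}
\end{equation}
as $n\to\infty$ or $\lambda_0\to\infty$. They give no lower bound.

\paragraph{The paper contribution}
We prove that the minimax risk is of the exact order
\begin{equation}\label{eq:psi}
\psi:=\min\bigg\{(n\lambda_0)^{-\beta/(2\beta+2\gamma-1)},\ \ \frac1{\sqrt{nT}}\Big(1\wedge\frac T{\lambda_0}\Big)^{1/(4\gamma)}\bigg\}
\end{equation}
for all $n\ge1$, $\lambda_0\ge1$ and $\beta\ge0$, where $\beta=0$ means that nothing is assumed about smoothness. For any fixed $T>x_0$ this holds whenever $\gamma$ is the exact decay exponent of the Laplace transform. For constant, polynomial, periodic and exponential arrival rates it holds uniformly in $T$ as well.

The first term of \eqref{eq:psi} already improves on \eqref{eq:old}. We obtain it under the conditions of \cite{GK} on the arrival rate, with no moment assumption and with a bounded horizon. The second term is attained by an unbiased estimator, simultaneously for all distributions $G$.

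\paragraph{Current literature}
The stationary problem goes back to Brown \cite{Brown}. The use of the covariance between arrivals and departures is due to Brillinger \cite{Brillinger} and Goldenshluger \cite{G18}, who computed exact mean squared errors in the stationary case. Our bilinear statistic is a nonstationary version of that idea. Used alone, its error does not tend to zero as $\lambda_0$ grows. Lower bounds are discussed in \cite{G16}, where the queue itself is judged intractable and a Gaussian substitute is analyzed.

Hoffmann and Trabs \cite{HT} estimate a displacement density from unmatched parents and offspring. They show that deconvolution and covariance methods compete as the displacement scale varies. For $\gamma=1$ the first term of \eqref{eq:psi} is the counterpart of their large-scale rate. Their lower bound concerns a model with a Poisson number of offspring per parent, whereas a queue has exactly one departure per arrival.

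Unmatched pairs are also known as broken samples. Bai and Hsing \cite{BH} and Jiao, Wu and Xu \cite{JWX} computed the second moment of their likelihood ratio relative to the product of the marginals; see \cite{HN} for related bounds and \cite{BSS} for parametric estimation from many such samples. Lemma~\ref{lem:broken} below is a variant of these computations that allows one marginal to change. To our knowledge, the rate \eqref{eq:psi}, the splitting by frequency that attains it, and the reduction of a queue to broken samples are new.

\paragraph{Outline}
Section~\ref{sec:prop} describes the Hellinger distance between two queues. Section~\ref{sec:form} states the problem and the assumptions. Section~\ref{sec:est} contains the estimators and the main results, Theorems~\ref{th:upper} and~\ref{th:minimax}. The proofs are collected in Section~\ref{sec:proofs}.

\section{Properties of the queue-length process}\label{sec:prop}
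Throughout, $\ell$ is nonnegative, locally bounded and zero on $(-\infty,0)$. Let $X$ be the queue length, $\bP_G$ its law on $[0,T]$, and $N^+$, $N^-$ the counting measures of arrivals and departures. Almost surely no two of these epochs coincide, so observing $X$ on $[0,T]$ is equivalent to observing $N^\pm$ there. Put
\[
\rho(t):=1\vee\sup_{s\le t}\ell(s),\qquad \ell_G(t):=\int\ell(t-u)\,\rd G(u)\le\rho(t).
\]
The pairs (arrival epoch, service time) form a Poisson process with intensity $\lambda(s)\,\rd s\,\rd G(u)$. Hence $N^-$ is a Poisson process with rate $\lambda_0\ell_G$.

We write $\|\cdot\|$ for the norm of $L_2(\mathbb R)$, $\|\cdot\|_T$ for that of $L_2(-\infty,T]$, and $\He^2(P,Q)=\int(\sqrt{\rd P}-\sqrt{\rd Q})^2$. Positive constants $c,C$ may depend on $\ell$, on parameters declared fixed, and on the constants in the assumptions in force. They do not otherwise depend on $T$, and they never depend on $n$, $\lambda_0$, $G$ or a bandwidth. The relation $\asymp$ means equality up to such constants.

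For $0<x<T$ define a weight and an effective horizon by
\[
w_x(s):=\frac{\one_{[0,T-x]}(s)}{\rho(s+x)},\qquad T_x:=\int w_x(s)\ell(s)\,\rd s\le T .
\]
Let $\tilde N^\pm:=N^\pm-\bE_GN^\pm$, and let subscripts indicate independent copies of the queue.

\begin{lemma}\label{lem:cov}
Let $v\in L_2(\mathbb R)$ be bounded and vanish on $(x,\infty)$. Each of the variables
\begin{align*}
Q(v)&:=\iint w_x(s)v(t-s)\,\tilde N^+(\rd s)\,\tilde N^-(\rd t),\\
Q_{1,2}(v)&:=\frac12\iint w_x(s)v(t-s)\,(N_1^+-N_2^+)(\rd s)\,(N_1^--N_2^-)(\rd t)
\end{align*}
has mean $\lambda_0T_x\int v\,\rd G$ and variance at most $\lambda_0^2T_x\big(2\|v\|^2+\lambda_0^{-1}\int v^2\rd G\big)$.
\end{lemma}

The next condition rules out long idle periods and superexponential growth.

\begin{assumption}\label{as:growth}
We have $\int_0^t\ell>0$ for all $t>0$, and for some $b,k_1>0$
\[
\rho(t+b)\le k_1\int_{t-b}^t\ell(s)\,\rd s,\qquad b\le t\le T .
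\]
\end{assumption}

\begin{theorem}\label{th:hell}
Let Assumption~\ref{as:growth} hold, and fix $0<x_*<x^*$ and $\kappa>0$. Let $G_0,G_1$ be distributions on $(0,\infty)$ such that $\Delta:=G_1-G_0$ is absolutely continuous, vanishes outside $[x_*,x^*]$, and has derivative $\delta\in L_2(\mathbb R)$. Put $\zeta:=\ell*\Delta$ and
\[
\cI:=\lambda_0\int_0^T\frac{\zeta(t)^2+\zeta'(t)^2}{\rho(t)}\,\rd t+T\|\delta\|^2 .
\]
\begin{itemize}
\item[(a)] If $T\ge2x_*$ and $\rd G_k(u)\ge\kappa\,\rd u$ on $(0,b+3x^*]$ for $k=0,1$, then $\He^2(\bP_{G_0},\bP_{G_1})\le C\cI$.
\item[(b)] If $T\ge x^*+x_*$, $\rd G_k(u)\le\kappa^{-1}\rd u$ on $[x_*,x^*]$ and $\int u^2\rd G_k\le\kappa^{-1}$ for $k=0,1$, then $\He^2(\bP_{G_0},\bP_{G_1})\ge c\,(1\wedge\cI)$.
\end{itemize}
\end{theorem}

The first term of $\cI$ measures the change in the mean queue length and its derivative. The second measures the change in the arrival--departure covariance. Thus, in this setting and up to constants, moments of order one and two carry all the information, however large $\lambda_0$ and $T$ are. No smoothness of $\ell$ is involved.

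\section{Estimation problem, notation and assumptions}\label{sec:form}
\subsection{Formulation of the estimation problem}
Fix $0<d<x_0$, put $x_1:=x_0+d$, and assume that $T\ge x_1+d$. Any fixed $T>x_0$ is covered by taking $d$ small. For a class $\mathscr G$ of distributions and an estimator $\tilde G$ of $G(x_0)$ based on $n$ independent paths, let
\[
\cR[\tilde G;\mathscr G]:=\sup_{G\in\mathscr G}\big[\bE_G|\tilde G-G(x_0)|^2\big]^{1/2},\qquad
\cR^*[\mathscr G]:=\inf_{\tilde G}\cR[\tilde G;\mathscr G].
\]

\begin{definition}
Fix $A,M>0$ and $\beta\ge0$. For $\beta>0$ let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$. The class $\sH_\beta(A)$ consists of the distributions on $(0,\infty)$ for which $G^{(\lfloor\beta\rfloor)}$ exists on $(x_0-d,x_0+d)$ and is H\"older there with exponent $\beta-\lfloor\beta\rfloor$ and constant $A$. The class $\sH_0=\sH_0(A)$ consists of all distributions on $(0,\infty)$. The subclass $\sH_\beta(A,M)\subset\sH_\beta(A)$ is obtained by requiring the first two moments to be at most $M$.
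\end{definition}

For $\beta>0$, $\sH_\beta(A,M)$ is the class studied in \cite{GK}.

\subsection{General idea for estimator construction}
The following heuristic explains \eqref{eq:psi}. Given the arrivals, the mean of $N^-$ is the convolution $N^+*\rd G$. At frequency $\omega$, the squared Fourier coefficient of $N^+$ has a part of order $\lambda_0^2|\omega|^{-2\gamma}$ coming from the rate and a part of order $\lambda_0T$ coming from Poisson fluctuations. The fluctuations are observed, and they dominate when $|\omega|>(\lambda_0/T)^{1/(2\gamma)}$. We therefore deconvolve below this frequency. Above it we estimate the deconvolution bias from the fluctuations, instead of bounding it by smoothness.

\subsection{Notation and assumptions}
Let $\widehat f(z):=\int e^{-zt}f(t)\,\rd t$ and $\nabla_hf(t):=f(t)-f(t-h)$.

\begin{assumption}\label{as:lap}
For some $\theta,k_0,\gamma>0$ we have $\ell(t)\le k_0e^{\theta t/2}$ for all $t$, and
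\[
|\widehat\ell(z)|\ge k_0^{-1}|z|^{-\gamma},\qquad \operatorname{Re}z\ge\theta .
\]
\end{assumption}

This follows from Assumptions~1 and~2 of \cite{GK}, with the same $\gamma$. Letting $z\to\infty$ along the real axis shows that necessarily $\gamma\ge1$ and $\int_0^t\ell>0$ for all $t>0$.

Assumption~\ref{as:lap} remains true when $\gamma$ is increased, so a lower bound needs a condition saying that $\gamma$ is exact. In it we may remove a recurring part of $\ell$ by subtracting translates.

\begin{assumption}\label{as:exact}
There are $k_2>0$, an integer $r\ge1$ and a function
\[
\ell^\circ(t)=\sum_{j=0}^Ja_j\ell(t-u_j),\qquad a_0=1,\quad u_0=0,\quad u_1,\dots,u_J\ge x_1,
\]
such that $\|\ell^\circ\|_T\le k_2$ and $\|\nabla_h^r\ell^\circ\|_T\le k_2h^{\gamma-1/2}$ for $0<h\le d$.
\end{assumption}

This condition is preserved when $r$ is increased, with a larger $k_2$.

\begin{example}[Fixed horizon]
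Let Assumption~\ref{as:lap} hold, and suppose that $|\widehat\ell(z)|\le C|z|^{-\gamma}$ on the line $z=\theta+i\omega$. For fixed $T$, Assumption~\ref{as:growth} holds with any $b>T$. Assumption~\ref{as:exact} holds with $\ell^\circ=\ell$ and $r>\gamma$, since by Plancherel's identity
\[
\|\nabla_h^r\ell\|_T^2\le Ce^{2\theta T}\int\big(2\wedge|z|h\big)^{2r}|z|^{-2\gamma}\rd\omega\le Ce^{2\theta T}h^{2\gamma-1}.
\]
\end{example}

In the remaining examples all three assumptions hold with constants independent of $T$. Assumption~\ref{as:growth} is immediate in each.

\begin{example}[Constant and periodic rates]
Let $\ell$ be periodic on $[0,\infty)$, of bounded variation over a period, with $\ell(0+)>0$. This includes the sinusoidal and on/off rates of \cite{GK}. Then $z\widehat\ell(z)\to\ell(0+)$ uniformly as $\operatorname{Re}z\to\infty$, so $\gamma=1$. If $u_1\ge x_1$ is a multiple of the period, then $\ell^\circ=\nabla_{u_1}\ell$ has compact support and bounded variation. Hence $\|\nabla_h\ell^\circ\|^2\le Ch$.
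\end{example}

\begin{example}[Exponential rate]
If $\ell(t)=e^{at}$ with $a>0$, then $\gamma=1$. The function $\ell^\circ(t)=\ell(t)-e^{ax_1}\ell(t-x_1)$ again has compact support and bounded variation.
\end{example}

\begin{example}[Polynomial rate]
If $\ell(t)=t^p$ with real $p\ge0$, then $\gamma=p+1$. For $J\ge\gamma$, the Laplace transform of $\ell^\circ=\nabla_{x_1}^J\ell$ is $O((1+|z|)^{-\gamma})$ on $\operatorname{Re}z>0$. Apply Plancherel's identity as in Example~1 and let $\operatorname{Re}z\downarrow0$.
\end{example}

\section{Estimation of the service time distribution}\label{sec:est}
\subsection{Estimator construction}
Fix an integer $r\ge1\vee\beta$, large enough for Assumption~\ref{as:exact} whenever that is used, and put $h_0:=d/(r+2)$. Let $K_0\in C_c^\infty(0,1)$ be a probability density. We split $f_0:=\one_{(-\infty,x_0]}$ into a rough part and a smooth part: for $0<h\le h_0$,
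\[
v_h(u):=\int K_0(y)\,\nabla_{hy}^{r+1}f_0(u)\,\rd y,\qquad f_h:=f_0-v_h .
\]
Then $|v_h|\le2^r$, and $v_h$ vanishes outside $(x_0,x_0+(r+1)h]$. Expanding the difference gives
\[
f_h(u)=\int K(y)\one\{u\le x_0+hy\}\,\rd y,\qquad
K(y):=\sum_{j=1}^{r+1}\frac{(-1)^{j+1}}j\binom{r+1}jK_0(y/j).
\]

The smooth part is estimated by Laplace deconvolution, as in \cite{GK}, but applied to the departures:
\begin{equation}\label{eq:L}
L_h(t):=\frac1{2\pi i}\int_{\theta-i\infty}^{\theta+i\infty}\frac{\widehat K(-zh)}{z\,\widehat\ell(z)}\,e^{z(x_0-t)}\rd z,\qquad
U_h:=\frac1{n\lambda_0}\sum_{k=1}^n\int_0^TL_h(t)\,N_k^-(\rd t).
\end{equation}

\begin{lemma}\label{lem:U}
Under Assumption~\ref{as:lap}, for every $G$ and $0<h\le h_0$,
\[
\bE_GU_h=\int f_h\,\rd G,\qquad \var_GU_h\le\frac{C}{n\lambda_0h^{2\gamma-1}} .
\]
\end{lemma}

The rough part is estimated from the covariance. From now on Lemma~\ref{lem:cov} is used with $x=x_1$, and we write $w:=w_{x_1}$ and $T_*:=T_{x_1}$. For bounded $v$ vanishing outside $(0,x_1]$ and $n\ge2$, put
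\[
V(v):=\frac1{\lfloor n/2\rfloor\lambda_0T_*}\sum_{k\le n/2}Q_{2k-1,2k}(v),
\]
where $\lfloor n/2\rfloor$ is the usual integer part. For $n=1$ there is no second path with which to center the departures. We use earlier departures instead: with $v^\circ(u):=\sum_ja_jv(u+u_j)$ from Assumption~\ref{as:exact},
\[
V(v):=\frac1{\lambda_0T_*}\iint w(s)v^\circ(t-s)\,[N^+(\rd s)-\lambda(s)\rd s]\,N^-(\rd t).
\]
Only epochs in $[0,T]$ enter these formulas. Our two estimators are
\begin{align*}
\tilde G_1&:=U_h\quad\text{with } h=h_0(n\lambda_0)^{-1/(2\beta+2\gamma-1)},\\
\tilde G_2&:=\begin{cases}U_h+V(v_h)\quad\text{with }h=h_0(T_*/\lambda_0)^{1/(2\gamma)},&T_*\le\lambda_0,\\[1mm]
V(\one_{(0,x_0]}),&T_*>\lambda_0.\end{cases}
\end{align*}

\subsection{Upper bound on the risk}
\begin{theorem}\label{th:upper}
Let Assumption~\ref{as:lap} hold, and let $n\ge1$, $\lambda_0\ge1$, $T\ge x_0+2d$.
\begin{itemize}
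\item[(a)] For $\beta>0$ we have $\cR[\tilde G_1;\sH_\beta(A)]\le C(n\lambda_0)^{-\beta/(2\beta+2\gamma-1)}$.
\item[(b)] If $n\ge2$, or if Assumption~\ref{as:exact} holds, then $\tilde G_2$ is unbiased for every $G$, and
\[
\cR[\tilde G_2;\sH_0]\le\frac C{\sqrt{nT_*}}\Big(1\wedge\frac{T_*}{\lambda_0}\Big)^{1/(4\gamma)}\le C n^{-1/2}\lambda_0^{-1/(4\gamma)} .
\]
\end{itemize}
\end{theorem}

\begin{remark}
For a fixed arrival rate even Assumption~\ref{as:lap} is unnecessary. If $n\ge2$ and $T_*>0$, Lemma~\ref{lem:cov} shows that $V(\one_{(0,x_0]})$ has mean squared error at most $(2x_0+1)/(\lfloor n/2\rfloor T_*)$ for every $G$.
\end{remark}

\subsection{The minimax rate}
\begin{theorem}\label{th:minimax}
Let Assumptions~\ref{as:growth}--\ref{as:exact} hold, and fix $\beta\ge0$ and $A,M>0$. For all $n\ge1$, $\lambda_0\ge1$ and $T\ge x_0+2d$, with $\psi$ given by \eqref{eq:psi},
\[
c\,\psi\le\cR^*[\sH_\beta(A,M)]\le\cR^*[\sH_\beta(A)]\le C\psi .
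\]
\end{theorem}

\begin{remark}
Fix $T$. The first term in \eqref{eq:psi} is of smaller order than the second exactly when $n\ll\lambda_0^{(2\beta-1)/(2\gamma)}$. So smoothness of order $\beta\le1/2$ never improves the rate. For fixed $\lambda_0$ the rate is $n^{-1/2}$, whatever $\beta$ and $\gamma$ are. For one path with constant arrival rate it is $\lambda_0^{-\max\{1/4,\,\beta/(2\beta+1)\}}$, compared with $\lambda_0^{-\beta/(2\beta+3)}$ in \eqref{eq:old}.
\end{remark}

\begin{remark}
The rate depends on $n$ and $\lambda_0$ separately: merging $n$ paths into one with rate $n\lambda$ can lose accuracy by a power of $n$. Unlike \cite{GK}, we do not track the dependence of the constants on $x_0$, $A$ and $M$. The choice between $\tilde G_1$ and $\tilde G_2$ uses $\beta$, although $\tilde G_2$ itself does not need it.
\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{Auxiliary results}
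\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $N$ be a Poisson process with finite intensity measure $\mu$, and let $\varphi$ be bounded. Then
\[
\iint\varphi\,\rd(N-\mu)\,\rd(N-\mu)=I_2(\varphi)+\int\varphi(\xi,\xi)\,N(\rd\xi).
\]
Here the Wiener--It\^o integral $I_2(\varphi)$ is centered, is uncorrelated with the last term, and has variance at most $2\iint\varphi^2\rd\mu\,\rd\mu$; see \cite[Chapter~12]{LP}.

Apply this to the pairs $\xi=(s,u)$ with $s\le T$ and $\varphi(\xi,\xi')=w_x(s)v(s'+u'-s)$. The left side is $Q(v)$. Since $\varphi(\xi,\xi)=w_x(s)v(u)$ and $w_x\le1$,
\[
\int\varphi(\xi,\xi)\,\rd\mu=\lambda_0T_x\int v\,\rd G,\qquad \int\varphi(\xi,\xi)^2\rd\mu\le\lambda_0T_x\int v^2\rd G .
\]
Since $w_x(s)\ell_G(t)\le1$ for $t\le s+x$,
\[
\iint\varphi^2\rd\mu\,\rd\mu=\lambda_0^2\iint w_x^2(s)\ell(s)v^2(t-s)\ell_G(t)\,\rd t\,\rd s\le\lambda_0^2T_x\|v\|^2 .
\]
This proves the claim for $Q$. For $Q_{1,2}$, merge the two copies, marking their points by $\epsilon=\pm1$, and use the kernel $\frac12\epsilon\epsilon'\varphi(\xi,\xi')$. The compensators cancel. The first and third integrals above are unchanged, and the second is halved.
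\end{proof}

\begin{lemma}\label{lem:growth}
Let Assumption~\ref{as:growth} hold, and fix $x,y>0$. Then
\begin{itemize}
\item[(i)] $\rho(t+x)\le C\rho(t)$ for $0\le t\le T-x$;
\item[(ii)] $\int_{t-b}^t\ell\ge c\rho(t)$ for $y\le t\le T$;
\item[(iii)] $T_x\asymp T$ if $T\ge x+y$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\rho(t+b)\le\max\{k_1b,\rho(2b)\}\rho(t)$ on $[0,T]$, and iteration gives (i). For $t\ge b$, (ii) is the assumption. For $y\le t<b$ use $\int_0^y\ell>0$ and $\rho(t)\le\rho(b)$. Finally, $T_x\ge\int_0^y\ell/\rho(x+y)$, and by (i) each interval of length $b$ inside $[0,T-x]$ contributes at least $c$ to $T_x$. This gives (iii).
\end{proof}

\begin{lemma}\label{lem:broken}
Let $\nu$ be a probability measure on a set $S$, and let $\pi(s,\cdot)$, $s\in S$, and $q>0$ be probability densities on an interval $Y$. Put $\bar\pi(t):=\int\pi(s,t)\,\nu(\rd s)$ and
\[
\alpha_1:=\int\frac{(\bar\pi-q)^2}q\,\rd t,\qquad \alpha_2:=\iint\frac{(\pi-\bar\pi)^2}q\,\rd t\,\nu(\rd s).
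\]
Let $P$ be the joint law of the two coordinate projections of a Poisson process on $S\times Y$ with intensity $\Lambda\,\nu(\rd s)\pi(s,t)\rd t$. Let $P^*$ be the same law with $q(t)$ in place of $\pi(s,t)$. If $\alpha_2\le1/2$, then $\He^2(P,P^*)\le C(\Lambda\alpha_1+\alpha_2)$ with an absolute constant $C$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda\alpha_1\le1$, since $\He^2\le2$. Write $\pi/q=1+F_1(t)+F_2(s,t)$ with $F_1=\bar\pi/q-1$. Under $\nu\otimes q$, $F_1$ is centered and $F_2$ is centered in each variable. Their second moments are $\alpha_1$ and $\alpha_2$.

Condition on the number $m$ of points, and list the two projections in independent random orders. Under $P^*$ the lists $(s_j)$ and $(t_j)$ are independent samples from $\nu$ and $q$. With $\varpi$ a uniform permutation, the likelihood ratio is
\[
\mathcal L_m=\bE_\varpi\prod_{j=1}^m\big[1+F_1(t_j)+F_2(s_{\varpi(j)},t_j)\big]=\sum_{E,E'}W_{E,E'},
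\]
where the sum is over disjoint $E,E'\subset\{1,\dots,m\}$ and
\[
W_{E,E'}:=\prod_{j\in E}F_1(t_j)\cdot\bE_\varpi\prod_{j\in E'}F_2(s_{\varpi(j)},t_j).
\]

Terms with different sets $E\cup E'$ are orthogonal under $P^*$, by centering in $t$. Terms with different $|E'|$ are orthogonal by centering in $s$. For the same reason, the products belonging to $\varpi$ and $\varpi'$ in a single term are orthogonal unless $\varpi(E')=\varpi'(E')$. This event has probability $\binom m{|E'|}^{-1}$. Therefore, by the Cauchy--Schwarz inequality,
\[
\bE^*W_{E,E'}^2\le\alpha_1^i\alpha_2^j\binom mj^{-1},\qquad i=|E|,\quad j=|E'| .
\]
There are $\binom{i+j}j$ terms with a given union and a given $j$. Hence
\begin{align*}
\bE^*\mathcal L_m^2&\le\sum_{i+j\le m}\binom m{i+j}\binom{i+j}j^2\binom mj^{-1}\alpha_1^i\alpha_2^j
=\sum_{i+j\le m}\binom{m-j}i\binom{i+j}j\alpha_1^i\alpha_2^j\\
&\le\sum_{i=0}^m\binom mi\frac{\alpha_1^i}{(1-\alpha_2)^{i+1}}=\frac1{1-\alpha_2}\Big(1+\frac{\alpha_1}{1-\alpha_2}\Big)^m .
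\end{align*}
Under both laws $m$ is Poisson with mean $\Lambda$. Averaging over $m$ gives
\[
\He^2(P,P^*)\le\chi^2(P,P^*)\le(1+2\alpha_2)e^{2\Lambda\alpha_1}-1\le C(\Lambda\alpha_1+\alpha_2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:hell}}
We begin with (a). The plan is to write both queues as superpositions of a common part and $O(T)$ independent broken samples. We may assume that $\|\delta\|$ is below any prescribed constant, since otherwise $\cI\ge c$. Note that $\sup|\Delta|\le\int|\delta|\le\sqrt{x^*}\|\delta\|$.

\medskip
$1^0$. \emph{Splitting the perturbation.}
Choose $\eta\in[x_*/2,x_*]$ so that $I:=(T-x_*)/\eta$ is an integer. Put $t_i:=x_*+i\eta$ and $D_i:=(t_{i-1},t_i]$. For $1\le i\le I$ let
\[
S_i:=[t_i-x_*-x^*-b,\ t_i-x_*],\qquad Y_i:=D_i\cup D_{i+1},
\]
and, for an arrival epoch $s$ and a departure epoch $t$,
\[
e_i(s,t):=\Big[\delta(t-s)+\frac{\Delta(t_{i-1}-s)}\eta\Big]\one_{D_i}(t)-\frac{\Delta(t_i-s)}\eta\one_{D_{i+1}}(t).
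\]
The function $e_i$ vanishes outside $S_i\times Y_i$. The terms containing $\Delta$ make its integral in $t$ zero. They telescope in the sum over $i$, and $\Delta(t_0-s)=0$ for $s\ge0$. Thus
\begin{equation}\label{eq:e}
\int e_i(s,t)\,\rd t=0,\qquad \sum_{i=1}^Ie_i(s,t)=\delta(t-s)\quad\text{for }s\ge0,\ t\le T .
\end{equation}
The first identity will ensure that assigning arrivals to components reveals nothing by itself.

\medskip
$2^0$. \emph{Decomposing the queues.}
Let $\delta_-$ be the negative part of $\delta$, and set
\[
g_{0,i}(s,t):=\frac\kappa2\one_{S_i\times Y_i}(s,t)+\delta_-(t-s)\one_{D_i}(t),\qquad g_{1,i}:=g_{0,i}+e_i .
\]
Both functions vanish outside $S_i\times Y_i$. They are at least $\kappa/4$ on that rectangle, because we may assume $\sup|\Delta|\le\kappa\eta/4$.

On $S_i\times Y_i$ we have $0<t-s\le B:=b+3x^*$, and each $t$ lies in at most two sets $Y_i$. Moreover $\rd G_0\ge(\kappa+\delta_-)\,\rd u$ on $(0,B]$: where $\delta<0$ this follows from $\rd G_1\ge\kappa\,\rd u$. Consequently
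\[
\Pi(s,\rd t):=G_0(\rd t-s)-\sum_ig_{0,i}(s,t)\,\rd t
\]
is a nonnegative measure. By \eqref{eq:e}, for $k=0,1$ and $s\ge0$, the measure $\Pi(s,\rd t)+\sum_ig_{k,i}(s,t)\rd t$ has mass one and agrees with $G_k(\rd t-s)$ on $t\le T$. The locations of departures after $T$ do not affect the observation.

We can therefore generate $\bP_{G_k}$ by superposing independent Poisson processes of pairs $(s,t)$, $0\le s\le T$, with intensities $\lambda(s)\rd s\,\Pi(s,\rd t)$ and $\lambda(s)g_{k,i}(s,t)\rd s\,\rd t$, $1\le i\le I$. The law of the first does not depend on $k$. The queue length is a function of the coordinate projections of these processes. Let $P_{k,i}$ be the joint law of the projections of the process with index $i$. Data processing and subadditivity of $\He^2$ over products give
\begin{equation}\label{eq:sub}
\He^2(\bP_{G_0},\bP_{G_1})\le\sum_{i=1}^I\He^2(P_{0,i},P_{1,i}).
\end{equation}

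\medskip
$3^0$. \emph{One component.}
Fix $i$. By \eqref{eq:e}, $\bar g(s):=\int g_{k,i}(s,t)\rd t$ does not depend on $k$, and $\kappa\eta\le\bar g\le C$ on $S_i$. By Lemma~\ref{lem:growth},
\[
Z:=\int_{S_i}\ell(s)\bar g(s)\,\rd s\ge c\rho(t_i-x_*)\ge c\rho(t_i).
\]
We apply Lemma~\ref{lem:broken} for $k=0,1$ with
\[
\Lambda=\lambda_0Z,\qquad \nu(\rd s)=Z^{-1}\ell(s)\bar g(s)\,\rd s,\qquad \pi_k=g_{k,i}/\bar g,\qquad q=\bar\pi_0 .
\]
The reference law $P^*$ is the same in both applications, and $q\ge c$ on $Y_i$.

For each $s\in S_i$, the function $g_{k,i}(s,\cdot)-\kappa/2$ has $L_2(Y_i)$ norm at most $C\|\delta\|$. So $\pi_k(s,\cdot)$ is within $C\|\delta\|$ of the uniform density in $L_2(Y_i)$, and so is its average $\bar\pi_k$. Thus $\alpha_2\le C\|\delta\|^2\le1/2$ for both $k$.

For $k=0$ we have $\alpha_1=0$. For $k=1$, since $\zeta'=\ell*\delta$,
\[
Z(\bar\pi_1-q)(t)=\int\ell(s)e_i(s,t)\,\rd s=\Big[\zeta'(t)+\frac{\zeta(t_{i-1})}\eta\Big]\one_{D_i}(t)-\frac{\zeta(t_i)}\eta\one_{D_{i+1}}(t).
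\]
Using $\sup_{D_i}\zeta^2\le C\int_{D_i}(\zeta^2+\zeta'^2)$, we obtain
\[
\Lambda\alpha_1\le\frac{C\lambda_0}Z\int_{D_i}(\zeta^2+\zeta'^2)\,\rd t\le C\lambda_0\int_{D_i}\frac{\zeta^2+\zeta'^2}\rho\,\rd t .
\]
Lemma~\ref{lem:broken} and the triangle inequality through $P^*$ now give
\[
\He^2(P_{0,i},P_{1,i})\le C\lambda_0\int_{D_i}\frac{\zeta^2+\zeta'^2}\rho\,\rd t+C\|\delta\|^2 .
\]
Since $I\le CT$, substitution in \eqref{eq:sub} proves (a).

\medskip
$4^0$. \emph{Proof of (b).}
Suppose that a statistic $W$ has means differing by $a>0$ under two laws, and variance at most $Ca$ under each. Center $W$ at the midpoint of the means. The Cauchy--Schwarz inequality gives $a^2\le2\He^2\,(2Ca+a^2/2)$, so $\He^2\ge c(1\wedge a)$. We exhibit such a statistic for each of the three parts of $\cI$.

For $W=\int_0^T(\zeta'/\rho)\,\rd N^-$ we have $a=\lambda_0\int_0^T\zeta'^2/\rho$. The variances are at most $a$ because $\ell_{G_k}\le\rho$.

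For $W=\int_0^T(\zeta/\rho)X\,\rd t$ we have $a=\lambda_0\int_0^T\zeta^2/\rho$, since $\bE_{G_0}X-\bE_{G_1}X=\lambda_0\zeta$. By the Cauchy--Schwarz inequality and $\ell(s)\le\rho(t)$ for $s\le t$, the variances are
\[
\lambda_0\iint_{s\le T}\ell(s)\Big(\int_s^{(s+u)\wedge T}\frac\zeta\rho\,\rd t\Big)^2\rd s\,\rd G_k(u)\le a\int u^2\rd G_k(u).
\]

Finally, take two copies of the queue, which at most doubles $\He^2$, and let $W=Q_{1,2}(\delta)/\lambda_0$ with $x=x^*$. By Lemma~\ref{lem:cov}, $a=T_{x^*}\|\delta\|^2$ and the variances are at most $(2+\kappa^{-1})a$. Lemma~\ref{lem:growth}(iii) gives $a\asymp T\|\delta\|^2$. \qed

\subsection{Proof of Lemma~\ref{lem:U} and Theorem~\ref{th:upper}}
$1^0$. \emph{The linear statistic.}
Since $K\in C_c^\infty(0,r+1)$, integration by parts and Assumption~\ref{as:lap} give, for every integer $j\ge0$,
\begin{equation}\label{eq:decay}
\bigg|\frac{\widehat K(-zh)}{z\widehat\ell(z)}\bigg|\le C_j\,\frac{|z|^{\gamma-1}e^{(r+1)h\operatorname{Re}z}}{(1+|z|h)^j},\qquad\operatorname{Re}z\ge\theta .
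\end{equation}
The integral in \eqref{eq:L} therefore converges absolutely, and $e^{\theta t}L_h(t)$ is bounded. It is real by conjugate symmetry. Moving the line of integration to the right shows that $L_h(t)=0$ for $t>x_0+(r+1)h$. In particular, stopping the observation at $T$ causes no error.

For $\operatorname{Re}z>0$ we have $\int e^{zu}f_h(u)\rd u=z^{-1}e^{zx_0}\widehat K(-zh)$. Fubini's theorem and Laplace inversion yield $\int\ell(s)L_h(s+u)\rd s=f_h(u)$. Hence $\bE_GU_h=\int L_h\ell_G=\int f_h\rd G$. By Plancherel's identity and \eqref{eq:decay} with $j>\gamma$,
\[
n\lambda_0\var_GU_h=\int_0^{x_1}L_h^2\ell_G\,\rd t\le\rho(x_1)\int e^{2\theta t}L_h^2\,\rd t
\le C\int\frac{|\theta+i\omega|^{2\gamma-2}}{(1+|\theta+i\omega|h)^{2j}}\rd\omega\le Ch^{1-2\gamma}.
\]
This proves Lemma~\ref{lem:U}.

The bias of $U_h$ is determined by
\[
G(x_0)-\bE_GU_h=\int v_h\,\rd G=\int K_0(y)\sum_{j=0}^{r+1}(-1)^j\binom{r+1}jG(x_0+jhy)\,\rd y .
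\]
The sum annihilates the Taylor polynomial of degree $\lfloor\beta\rfloor\le r$. So the bias is at most $CAh^\beta$ in absolute value on $\sH_\beta(A)$. Substituting the bandwidth of $\tilde G_1$ proves (a).

\medskip
$2^0$. \emph{The bilinear statistic for $n\ge2$.}
By Lemma~\ref{lem:cov},
\begin{equation}\label{eq:V}
\bE_GV(v)=\int v\,\rd G,\qquad\var_GV(v)\le\frac C{nT_*}\Big(\|v\|^2+\frac{\sup v^2}{\lambda_0}\Big).
\end{equation}
Together with Lemma~\ref{lem:U}, this shows that $\tilde G_2$ is unbiased. If $T_*>\lambda_0$, the required bound is immediate from \eqref{eq:V}.

Let $T_*\le\lambda_0$, so that $\lambda_0h^{2\gamma}\asymp T_*$. We have $T_*\ge\int_0^d\ell/\rho(x_1+d)\ge c$, and hence $h\ge h_0T_*/\lambda_0\ge c/\lambda_0$. Since $\|v_h\|^2\le Ch$,
\[
\var_G\tilde G_2\le2\var_GU_h+2\var_GV(v_h)\le\frac C{n\lambda_0h^{2\gamma-1}}+\frac{Ch}{nT_*}\le\frac{Ch}{nT_*}.
\]
This is the first inequality in (b). The second follows from $T_*\ge c$ and $\gamma\ge1$.

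\medskip
$3^0$. \emph{The bilinear statistic for $n=1$.}
Because $u_j\ge x_1$ for $j\ge1$, we have $v^\circ=v$ on $(0,\infty)$. Also $\|v^\circ\|\le C\|v\|$. Put $\ell_G^\circ(t):=\int\ell^\circ(t-u)\rd G(u)$. Writing $N^-=\tilde N^-+\lambda_0\ell_G\,\rd t$ gives
\[
V(v)=\frac{Q(v^\circ)}{\lambda_0T_*}+\frac1{T_*}\int w(s)R(s)\,\tilde N^+(\rd s),\qquad R(s):=\int v(u)\ell_G^\circ(s+u)\,\rd u .
\]
The first term satisfies \eqref{eq:V}, by Lemma~\ref{lem:cov}. The second is centered. As $w^2\ell\le1$, its variance is at most
\begin{equation}\label{eq:extra}
\lambda_0T_*^{-2}\int_0^{T-x_1}R(s)^2\,\rd s .
\end{equation}
By Minkowski's inequality, $\ell_G^\circ$ satisfies both norm bounds of Assumption~\ref{as:exact}.

If $T_*>\lambda_0$, then $v=\one_{(0,x_0]}$ and \eqref{eq:extra} is at most $\lambda_0T_*^{-2}x_0^2k_2^2\le C/T_*$.

If $T_*\le\lambda_0$, then $v=v_h$. For $0<y\le h$ we have $\nabla_yf_0=-\one_{(x_0,x_0+y]}$, so
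\[
\int\nabla_y^{r+1}f_0(u)\,\ell_G^\circ(s+u)\,\rd u=(-1)^{r+1}\int_{x_0}^{x_0+y}(\nabla_y^r\ell_G^\circ)(s+u+ry)\,\rd u .
\]
For $s\le T-x_1$ the argument on the right is at most $T$. Hence the norm of this function in $L_2[0,T-x_1]$ is at most $k_2y^{\gamma+1/2}$. It follows that \eqref{eq:extra} is at most $C\lambda_0T_*^{-2}h^{2\gamma+1}\le Ch/T_*$.

In both cases the additional variance is within the bound of step $2^0$, and (b) follows. \qed

\subsection{Proof of Theorem~\ref{th:minimax}}
The upper bound follows from Theorem~\ref{th:upper}, since $T_*\asymp T$ by Lemma~\ref{lem:growth}. For $\beta=0$ the first term of \eqref{eq:psi} equals one and is a trivial bound. For the lower bound we construct two hypotheses.

\medskip
$1^0$. \emph{The hypotheses.}
Take $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=1$, and put $\Phi:=\nabla_1^r\phi$. Then $\Phi(0)=1$, and $\Phi$ is supported in $(-1,r+1)$. Choose $\Psi\in C_c^\infty(-2,r+2)$ with $\Psi\ge|\Phi'|$. For $0<h\le h_0$ and $\epsilon>0$ define
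\[
\Delta(u):=\epsilon\sum_{j=0}^Ja_j\Phi\Big(\frac{u-x_0-u_j}h\Big),\qquad
g(u):=\kappa\one_{(0,B]}(u)+\frac\epsilon h\sum_{j=0}^J|a_j|\Psi\Big(\frac{u-x_0-u_j}h\Big).
\]
Here $x_*:=(x_0-d)/2$, $x^*:=x_1+\max_ju_j$ and $B:=b+3x^*$. The terms with $j\ge1$ vanish on $(-\infty,x_1]$, so $\Delta(x_0)=\epsilon$. Also $\Delta$ is supported in $[x_*,x^*]$.

Let $G_0$ have absolutely continuous part $g$, and put its remaining mass at a fixed point $x'\in(0,x_0-d)$ with $\max\{x',x'^2\}\le M/2$. Let $G_1:=G_0+\Delta$. Both absolutely continuous parts are supported in $[0,B]$, are at least $\kappa$ on $(0,B]$, and have mass at most $C(\kappa+\epsilon)$.

On $(x_0-d,x_0+d)$, each $G_k$ is the sum of an affine function with slope $\kappa$ and $\epsilon F_k((u-x_0)/h)$, where $F_k$ is a fixed smooth function with compactly supported derivative. For $\beta>0$ the H\"older constant of $G_k$ there is thus at most $C(\kappa+\epsilon h^{-\beta})$. We fix $\kappa$ sufficiently small. Then $G_0$ and $G_1$ are distributions in $\sH_\beta(A,M)$ whenever
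\begin{equation}\label{eq:c1}
\epsilon\le c\,h^\beta .
\end{equation}

\medskip
$2^0$. \emph{Their distance.}
With $\phi_h(u):=\phi((u-x_0)/h)$ we have $\zeta=\ell*\Delta=\epsilon\,(\nabla_h^r\ell^\circ)*\phi_h$. The function $\phi_h$ is supported in $(0,\infty)$, and $\int(|\phi_h|+|\phi_h'|)\le C$. Assumption~\ref{as:exact} and Minkowski's inequality give $\|\zeta\|_T+\|\zeta'\|_T\le C\epsilon h^{\gamma-1/2}$. Moreover $\|\Delta'\|^2\le C\epsilon^2/h$. Since $\rho\ge1$, Theorem~\ref{th:hell}(a) yields
\begin{equation}\label{eq:c2}
\He^2(\bP_{G_0}^{\otimes n},\bP_{G_1}^{\otimes n})\le Cn\epsilon^2\big(\lambda_0h^{2\gamma-1}+T/h\big).
\end{equation}

\medskip
$3^0$. \emph{Choice of parameters.}
Let
\[
h_1:=(n\lambda_0)^{-1/(2\beta+2\gamma-1)},\qquad h_2:=(1\wedge T/\lambda_0)^{1/(2\gamma)},\qquad\bar h:=h_1\vee h_2\le1,
\]
so that $\psi^2=\min\{h_1^{2\beta},h_2/(nT)\}$. Then
\[
\psi\le\bar h^\beta,\qquad n\psi^2T/\bar h\le1,\qquad n\psi^2\lambda_0\bar h^{2\gamma-1}\le1 .
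\]
The last inequality follows from $n\lambda_0h_1^{2\beta+2\gamma-1}=1$ if $\bar h=h_1$, and from $\lambda_0h_2^{2\gamma}\le T$ if $\bar h=h_2$.

Take $h=h_0\bar h$ and $\epsilon=c'\psi$ with a small constant $c'$. Then \eqref{eq:c1} holds, and the right side of \eqref{eq:c2} is at most $1/4$. The total variation distance between the two laws of the data is therefore at most $1/2$. By the two-point argument \cite[Chapter~2]{Tsy}, any estimator makes an error of at least $\epsilon/2$ with probability at least $1/4$ under one of the hypotheses. Hence $\cR^*[\sH_\beta(A,M)]\ge\epsilon/4=c'\psi/4$. \qed

\end{document}
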